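\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\NSW}{NSW}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Weighted Nash Social Welfare, Tilted Sampling, and Stable Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anari, Oveis Gharan, Saberi and Singh used stable polynomials to approximate Nash social welfare within $1/e$ for additive agents of equal weight. We obtain the same factor, up to an arbitrarily small loss, for agents with arbitrary weights whose valuations are given by arbitrary homogeneous multiaffine stable polynomials. The allocation may also be constrained by a rationally representable matroid. This problem contains both weighted Nash social welfare and determinant maximization, and $e$ is the exact integrality gap of our relaxation. For Lorentzian valuations and arbitrary matroids we obtain the factor $1/e^2$.

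The rounding algorithm never looks at the weights. It samples an allocation in proportion to the unweighted product of the agents' polynomials, with external fields chosen to match the fractional solution. Our main inequality shows that this one distribution is good for each agent separately.
\end{abstract}

\section{Introduction}
We consider the following allocation problem. A set $E$ of $m$ elements is partitioned into sets $E_1,\dots,E_n$, one for each agent, and we must choose a base $B$ of a matroid $M$ on $E$. Agent $i$ has a weight $w_i>0$, where $\sum_i w_i=1$. She also has a multiaffine polynomial $g_i$ in the variables indexed by $E_i$, which has nonnegative coefficients and is homogeneous of degree $d_i\geq1$. Her value for $B$ is
$$v_i(B)=g_i(\one_{B\cap E_i})^{1/d_i},$$
and the goal is to maximize the weighted Nash social welfare
$$\NSW(B)=\prod_{i=1}^n v_i(B)^{w_i}.$$
To allocate indivisible items, take $E$ to be the set of agent--item pairs and let a base contain one pair for each item. Linear polynomials give additive valuations. The polynomial $\det(\sum_j y_ju_ju_j^T)$ describes an agent who wants a good $D$-optimal design, and the spanning tree polynomial describes one who wants a well connected network. When $d_i\geq2$ every singleton has value zero, so these valuations are not even subadditive.

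For additive valuations and equal weights, constant factors were obtained in \cite{CG15,AOSS17,BKV18}. The factor $e^{1/e}$ of \cite{BKV18} was recently improved by a small constant \cite{Vis26}. Unequal weights took longer. The guarantee of Brown, Laddha, Pittu and Singh \cite{BLPS24} deteriorates as the weights move away from uniform. Feng and Li \cite{FL24} removed this dependence using Shmoys--Tardos rounding, and \cite{FHLZ25} gave a constant factor for submodular valuations. Neither method handles complementary items.

The case $n=1$ contains determinant maximization, which is NP-hard to approximate within $c^d$ for some $c>1$ \cite{DEFM15}. Here capacity inequalities estimate the optimum \cite{NS16,AO17,SV17,AOV18,MNST20}. Bansal, Li, Singh and Xu \cite{BLSX26} recently gave a deterministic $e^{14d}$-approximation for a stable polynomial of degree $d$ and any matroid. Using the counting algorithm of Chen and Liu \cite{CL26}, Laddha \cite{Lad26} obtained $e^{2d}$ for determinants, and \cite[Remark 1.4]{BLSX26} obtains $e^{2d+o(d)}$ for a Lorentzian polynomial.

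Applied to $\prod_i g_i$, these results cover our problem when $w_i$ is proportional to $d_i$. The method of \cite{AOSS17} is tied to this case, because it bounds the expectation of the polynomial $\prod_i g_i(\one_B)$. Such a bound does not say which agents bear the loss, and with unequal weights all of it could fall on the heaviest agent.

\subsection{Our Contributions}
We show that the stable polynomial method can handle arbitrary weights at no cost in the approximation factor. We work in two settings; the terms are defined in Section~\ref{sec:prelim}.
\begin{itemize}
\item In the \emph{stable setting}, each $g_i$ is stable, and $M$ is given by a homogeneous multiaffine stable polynomial $q=\sum_B q_Bz^B$ whose support is the set of bases. For the allocation of items, $q=\prod_j\sum_i z_{ij}$. For the column matroid of an integer matrix $U$ of full row rank, $q=\det(U\operatorname{diag}(z)U^T)$.
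\item In the \emph{Lorentzian setting}, each $g_i$ is Lorentzian and $M$ is any matroid given by an independence oracle. Here we put $q_B=1$ for every base $B$.
\end{itemize}
The input polynomials have integer coefficients of at most $L$ bits and are accessed through evaluation oracles.

\begin{theorem}\label{thm:main}
There is a randomized algorithm, running in time polynomial in $m$, $L$ and $1/\eps$, that with high probability returns a base $B$ with
$$\NSW(B)\geq\frac{1-\eps}{e}\cdot\OPT$$
in the stable setting. In the Lorentzian setting the same holds with $e^2$ in place of $e$.
\end{theorem}

As far as we know, no constant factor has been published for general weights in either setting. The theorem is a consequence of a stronger guarantee that does not mention weights. For $\theta\in\R^E$, consider the distribution on bases
\begin{equation}\label{eq:nu}
\nu_\theta(B)\ \propto\ q_B\,e^{\theta(B)}\prod_{i=1}^n g_i(\one_B).
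\end{equation}
We show that in the stable setting, for \emph{every} distribution $\mu$ with the same marginals as $\nu_\theta$,
\begin{equation}\label{eq:every}
\E_{\nu_\theta}\log v_i(B)\ \geq\ \E_\mu\log v_i(B)-1\qquad\text{for every agent } i.
\end{equation}
So the weights are needed only to choose the marginals.

To prove this, we sum out all agents other than $i$. Together with the matroid, they act on agent $i$ through a single stable polynomial $Q$. We know almost nothing about $Q$, but the following inequality has a right-hand side in which $Q$ appears only through the marginals. We write $\Capa_\alpha(g)=\inf_{y>0}g(y)/y^\alpha$.

\begin{theorem}\label{thm:ineq}
Let $g$ and $Q=\sum_A Q_Az^A$ be multiaffine stable polynomials with nonnegative coefficients, in variables indexed by a set $F$, and suppose $\sum_A Q_A\,g(\one_A)>0$. Let $\nu(A)\propto Q_A\,g(\one_A)$, and let $x$ be the vector of marginals of $\nu$. Then for every $0\leq\alpha\leq x$,
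$$\E_\nu\log g(\one_A)\ \geq\ \log\Capa_\alpha(g)+\sum_{j\in F}\alpha_j\log x_j-\sum_{j\in F}\frac{\alpha_j^2}{x_j}.$$
\end{theorem}

The first two terms on the right form our relaxation. The last sum is at most the degree of $g$ whenever the capacity is positive. The proof combines the inner product inequality of Anari and Oveis Gharan \cite{AO17} with an entropy bound that cancels the capacity of $Q$.

Several ingredients come from earlier work. Fitting external fields to prescribed marginals is maximum entropy rounding \cite{AS10,SV14}, and tilting by a determinant is proportional volume sampling \cite{NST19}. Our relaxation follows those of \cite{AOSS17,MNST20,BLSX26}, and the condition $\alpha\leq x$ also plays a role in \cite{Lad26}. The new steps are to fit the fields \emph{after} tilting and to analyze the resulting distribution one agent at a time.

Three limitations should be noted. For additive valuations our factor is weaker than that of \cite{FL24}. We prove that $e$ is optimal for our relaxation (Lemma~\ref{lem:gap}), but we do not prove a matching hardness result. Finally, we do not know whether the factor $e$ can be attained in the Lorentzian setting.

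\section{Preliminaries}\label{sec:prelim}
All polynomials have nonnegative coefficients. For a multiaffine polynomial $p$, we write $p_S$ for the coefficient of $y^S=\prod_{j\in S}y_j$. We abbreviate $g_i(\one_{B\cap E_i})$ to $g_i(\one_B)$. For vectors, $y^\alpha=\prod_j y_j^{\alpha_j}$, $\theta(B)=\sum_{j\in B}\theta_j$, and $x\circ y$ is the entrywise product. Our conventions are $0^0=1$, $0\log0=0$ and $0/0=0$.

\subsection{Stable Polynomials}
A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. We also count the zero polynomial as stable. For a multiaffine $p$ in variables indexed by $F$, its \emph{dual} is $p^*(z)=\sum_S p_Sz^{F\setminus S}$. To \emph{contract} a pair of variables $(y_j,z_j)$ is to apply $\partial_{y_j}+\partial_{z_j}$ and then set $y_j=z_j=0$. In a multiaffine polynomial, this keeps the monomials containing exactly one of the two variables and erases that variable.

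\begin{fact}[see \cite{Wag11}]\label{fact:stable}
Stability is preserved by products, positive scalings and real shifts of variables, substitution of real constants, and derivatives in nonnegative directions. In particular it is preserved by contraction. It is also preserved by duality.
\end{fact}
For the last claim, note that $p^*(z)=z^Fp(1/z)$, and that a real stable polynomial has no zero with all coordinates in the open lower half-plane.

A polynomial is \emph{completely log-concave} if it and all its iterated derivatives in nonnegative directions are zero or log-concave on the positive orthant. This property is clearly kept when some variables are set to $1$. A homogeneous polynomial with this property is called \emph{Lorentzian}.

\begin{fact}[\cite{AOV18,BH20}]\label{fact:lor}
Homogeneous stable polynomials and base generating polynomials of matroids are Lorentzian. Lorentzian polynomials are closed under products, nonnegative scalings of variables, derivatives in nonnegative directions, and taking the multiaffine part. The support of a nonzero multiaffine Lorentzian polynomial is the set of bases of a matroid.
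\end{fact}

We use two known capacity inequalities. The short proof of the first is recalled in the appendix.

\begin{theorem}\label{thm:known}
Let $h(y,z)$ be multiaffine, with $y$ and $z$ indexed by $F$, and let $Z$ be the number obtained by contracting all pairs $(y_j,z_j)$. For $\alpha\in[0,1]^F$ put $C=\inf_{y,z>0}h(y,z)/(y^\alpha z^{1-\alpha})$.
\begin{enumerate}
\item[(a)] {\rm\cite{AO17}} If $h$ is stable, then $Z\geq\alpha^\alpha(1-\alpha)^{1-\alpha}C\geq(\alpha/e)^\alpha C$.
\item[(b)] {\rm\cite[Corollary 7.2]{AOV18}} If $h$ is completely log-concave, then $Z\geq(\alpha/e^2)^\alpha C$.
\end{enumerate}
\end{theorem}

If $h(y,z)=g(y)p^*(z)$, then $Z=\sum_S g_Sp_S$ and $C=\Capa_\alpha(g)\Capa_\alpha(p)$.

\subsection{Counting Weighted Common Bases}
The following theorem takes the place of the permanent algorithm used in \cite{AOSS17}.

\begin{theorem}[{\cite[Theorem 1.6]{CL26}}]\label{thm:count}
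Let $p,p'$ be multiaffine Lorentzian polynomials in variables indexed by $E$. Suppose we have coefficient oracles for them, one set in each support, and a bound $R$ on the ratio of any two nonzero coefficients of either polynomial. Then $\sum_S p_Sp'_{E\setminus S}$ can be estimated within a factor $1\pm\delta$, with probability at least $3/4$, in time polynomial in $|E|$, $\log R$ and $1/\delta$.
\end{theorem}

\section{Approximation Algorithm for Weighted NSW Maximization}
Let $\kappa=1$ in the stable setting and $\kappa=2$ in the Lorentzian setting. Put $G=\prod_i g_i$ and $D=\sum_i d_i$, and let $r$ be the rank of $M$.

Call a base $B$ \emph{useful} if $G(\one_B)>0$, and let $P$ be the convex hull of the indicator vectors of the useful bases. A base is useful exactly when it spans the support matroid of $G$. The spanning sets of size $r$, if there are any, are the bases of a matroid. Thus $P$ is the common base polytope of two matroids. Rank oracles are available for both: the rank of $A$ in the support matroid of $p$ is the degree of $t\mapsto p(t\one_A+\one_{E\setminus A})$. So we can optimize and separate over $P$ in polynomial time. If $P$ is empty, then $\OPT=0$ and any base is optimal. From now on $P$ is nonempty.

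Fix an integer $K\geq1+\log\big(q(\one)G(\one)\big)$ that is polynomial in $m$ and $L$.

\subsection{Mathematical Programming Relaxation}
For $x\in[0,1]^E$ define
$$V_i(x)=\max\Big\{\log\Capa_\alpha(g_i)+\sum_{j\in E_i}\alpha_j\log x_j\ :\ 0\leq\alpha_j\leq x_j\ \ \forall j\in E_i\Big\}.$$
The capacity is positive exactly when $\alpha$ lies in the Newton polytope of $g_i$, and then $\sum_j\alpha_j=d_i$. Our relaxation is
\begin{equation}\label{cp}
\max_{x\in P}\ V(x),\qquad\text{where}\quad V(x)=\sum_{i=1}^n\frac{w_i}{d_i}V_i(x).
\end{equation}

\begin{lemma}\label{lem:relax}
Each $V_i$ is concave, and $V_i(\one_B)\geq\log g_i(\one_B)$ for every $B\subseteq E$. On $P$ we have $0\leq V\leq K$. In polynomial time we can find $x^*\in P$ with $V(x^*)\geq\log\OPT-\eps$.
\end{lemma}
\begin{proof}
Substituting $\alpha\circ y$ for $y$ in the definition of capacity, we can write the expression maximized in $V_i$ as
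$$\inf_{y>0}\Big(\log g_i(\alpha\circ y)-\sum_j\alpha_j\log y_j\Big)-\sum_j\alpha_j\log\frac{\alpha_j}{x_j}.$$
(If $\alpha_j=0$, the infimum defining the capacity is approached as $y_j\to0$, so this remains valid.) Since $g_i$ is log-concave, the first term is an infimum of concave functions of $\alpha$. The function $\alpha\log(\alpha/x)$ is jointly convex. Hence the expression is jointly concave in $(x,\alpha)$, and $V_i$ is concave.

Suppose $g_i(\one_B)>0$. Choose $S\subseteq B\cap E_i$ with probability proportional to its coefficient in $g_i$, and let $\alpha=\E\one_S\leq\one_B$. By the AM-GM inequality, $g_i(y)\geq g_i(\one_B)\,\E y^S\geq g_i(\one_B)\,y^\alpha$. This proves $V_i(\one_B)\geq\log g_i(\one_B)$, so the optimum of \eqref{cp} is at least $\log\OPT$. The coefficients are integers, so $V_i\geq0$ at the vertices of $P$, and by concavity on all of $P$. Taking $y=\one$ gives $V_i\leq\log g_i(\one)\leq K$.

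Finally, we maximize jointly over $x$ and all the vectors $\alpha$, each restricted to its Newton polytope. The feasible region is defined by matroid polytopes and the inequalities $\alpha\leq x$, so it has a separation oracle. On this region the objective is concave and polynomially bounded. Evaluating it amounts to solving maximum entropy programs over matroid base polytopes. This can be done to accuracy $\delta$ in time polynomial in $m$, $L$ and $\log(1/\delta)$, even on the boundary \cite{SV19}. The ellipsoid method \cite{GLS88} now applies.
\end{proof}

\subsection{Randomized Algorithm I}
We first analyze an idealized algorithm, which matches marginals exactly and samples exactly. Write $x(\theta)$ for the vector of marginals of the distribution $\nu_\theta$ in \eqref{eq:nu}. Its support is the set of useful bases, so $x(\theta)\in P$.

\begin{algorithm}[h]
\begin{algorithmic}
\State Find a near-optimal solution $x$ of \eqref{cp} in the relative interior of $P$.
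\State Find $\theta$ with $x(\theta)=x$.
\State Return a sample from $\nu_\theta$.
\end{algorithmic}
\caption{Tilted sampling for weighted NSW}\label{alg}
\end{algorithm}

Fix $\theta$ and an agent $i$. Under $\nu_\theta$, the set $A=B\cap E_i$ has probability proportional to $Q_A\,g_i(\one_A)$, where
\begin{equation}\label{eq:Q}
Q(z)=\sum_B q_B\,e^{\theta(B)}\Big(\prod_{k\neq i}g_k(\one_B)\Big)z^{B\cap E_i}.
\end{equation}

\begin{lemma}\label{lem:Q}
In the stable setting, $Q$ is stable.
\end{lemma}
\begin{proof}
Let $F=E\setminus E_i$ and $p=\prod_{k\neq i}g_k$. This is a multiaffine stable polynomial in the variables indexed by $F$. By Fact~\ref{fact:stable}, the polynomial
$$p^*(\one+y)=\sum_{S\subseteq F}p_S\prod_{j\in F\setminus S}(1+y_j)=\sum_{C\subseteq F}p(\one_C)\,y^{F\setminus C}$$
is stable. Multiply it by the stable polynomial $q(e^\theta\circ z)$ and contract $(y_j,z_j)$ for every $j\in F$. The monomial $y^{F\setminus C}z^B$ survives exactly when $C=B\cap F$. The result is therefore $Q$.
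\end{proof}

\begin{corollary}\label{cor:agent}
For every $\theta$ and every agent $i$,
$$\E_{\nu_\theta}\log v_i(B)\ \geq\ \frac{V_i(x(\theta))}{d_i}-\kappa .$$
Consequently $\E_{\nu_\theta}\log\NSW(B)\geq V(x(\theta))-\kappa$.
\end{corollary}
\begin{proof}
In the stable setting, apply Theorem~\ref{thm:ineq} to $g_i$ and $Q$, with $\alpha$ attaining $V_i(x(\theta))$. The loss is $\sum_j\alpha_j^2/x_j\leq\sum_j\alpha_j=d_i$. Now divide by $d_i$. In the Lorentzian setting use Proposition~\ref{prop:lor} below, whose loss is at most $2d_i$.
\end{proof}

If $\mu$ has marginals $x(\theta)$, then Lemma~\ref{lem:relax} and Jensen's inequality give $V_i(x(\theta))\geq\E_\mu\log g_i(\one_B)$. So the corollary implies \eqref{eq:every}.

\subsection{Randomized Algorithm II}
We now implement Algorithm~\ref{alg} in polynomial time and obtain the guarantee with high probability.

\begin{lemma}\label{lem:sample}
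We can sample from $\nu_\theta$ within total variation distance $\delta$ in time polynomial in $m$, $L$, $\|\theta\|_\infty$ and $1/\delta$.
\end{lemma}
\begin{proof}
The multiaffine part of $G(z)(\sum_jz_j)^{r-D}/(r-D)!$ is $\sum_{|B|=r}G(\one_B)z^B$, so this polynomial is Lorentzian. So is $\sum_Bq_Be^{\theta(B)}z^{E\setminus B}$, because it is a rescaling of $q^*$, and $q^*$ is either homogeneous and stable or the base generating polynomial of the dual matroid. Applied to this pair, Theorem~\ref{thm:count} estimates the normalizing constant of $\nu_\theta$. The numbers $e^{\theta_j}$ may be rounded to rationals with negligible effect.

Conditioning on $j\in B$ or on $j\notin B$ differentiates one of the two polynomials in $z_j$ and sets $z_j=0$ in the other. Both remain Lorentzian. Matroid intersection decides whether a useful base is consistent with the conditioning, and if so provides the sets required by Theorem~\ref{thm:count}. We can therefore estimate all conditional marginals and sample one element at a time \cite{JVV86}.
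\end{proof}

\begin{lemma}\label{lem:fit}
Given $\hat x\in P$ and $\delta>0$, we can find with high probability a vector $\theta$ with $\|x(\theta)-\hat x\|_2\leq\delta$. The running time and $\|\theta\|_\infty$ are polynomial in $m$, $L$ and $1/\delta$.
\end{lemma}
\begin{proof}
Let $\Lambda(\theta)=\log\sum_Bq_BG(\one_B)e^{\theta(B)}-\langle\theta,\hat x\rangle$. Then $\Lambda(0)\leq K$. Moreover $\Lambda\geq0$, since some useful base has $\theta(B)\geq\langle\theta,\hat x\rangle$, and $q_BG(\one_B)\geq1$ for such a base. The gradient of $\Lambda$ is $x(\theta)-\hat x$. Its Hessian is the covariance matrix of $\one_B$, which has norm at most $m/4$.

Start at $\theta=0$. By sampling, compute $u\in[-1,1]^E$ with $\|u-\nabla\Lambda(\theta)\|_2\leq\delta/4$. If $\|u\|_2\leq3\delta/4$, stop. Otherwise $\langle\nabla\Lambda(\theta),u\rangle\geq\frac23\|u\|_2^2$, and replacing $\theta$ by $\theta-u/m$ decreases $\Lambda$ by at least
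$$\Big(\frac23-\frac18\Big)\frac{\|u\|_2^2}{m}\geq\frac{\delta^2}{4m}.$$
So there are at most $4mK/\delta^2$ steps, and $\|\theta\|_\infty\leq4K/\delta^2$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps\leq1$, let $x^*$ be as in Lemma~\ref{lem:relax}, and put $\eta=\eps/K$. By linear optimization over $P$, find at most $m+1$ vertices that affinely span $P$, and let $x^\circ$ be their average. Apply Lemma~\ref{lem:fit} to $\hat x=(1-\eta)x^*+\eta x^\circ$ to obtain $\theta$ with $\|x(\theta)-\hat x\|_1\leq\eta/(m+1)$.

We claim that $x'=x^\circ+(x(\theta)-\hat x)/\eta$ lies in $P$. It lies in the affine hull of $P$. By the matroid intersection theorem, $P$ is described by inequalities with coefficients in $\{0,\pm1\}$ and integer right-hand sides. Any of these that is not tight on all of $P$ has slack at least $1$ at one of the chosen vertices. It then has slack at least $1/(m+1)$ at $x^\circ$, so it holds at $x'$. This proves the claim.

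Now $x(\theta)=(1-\eta)x^*+\eta x'$. Since $V$ is concave and $0\leq V\leq K$ on $P$,
$$V(x(\theta))\geq(1-\eta)V(x^*)\geq\log\OPT-2\eps .$$
For $B\sim\nu_\theta$, the random variable $X=\log\OPT-\log\NSW(B)$ is nonnegative, and $\E X\leq\kappa+2\eps$ by Corollary~\ref{cor:agent}. By Markov's inequality, $X\leq\kappa+3\eps$ with probability at least $\eps/(\kappa+3\eps)\geq\eps/5$. Draw $O(\eps^{-1}\log(1/\zeta))$ samples, each within total variation distance $\eps/10$ of $\nu_\theta$, and return the best one. With probability at least $1-\zeta$, it has $\NSW(B)\geq e^{-\kappa-3\eps}\OPT$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{A Capacity Inequality for a Single Agent}
It remains to prove Theorem~\ref{thm:ineq} and its Lorentzian counterpart. Let
$$Z=\sum_AQ_A\,g(\one_A),\qquad\nu(A)=\frac{Q_A\,g(\one_A)}{Z}.$$
We compare both sides of the theorem with $\log\big(Z/\Capa_x(Q)\big)$. Lemma~\ref{lem:entropy} handles the left side, and Proposition~\ref{prop:Z} handles the right side.

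\begin{lemma}\label{lem:entropy}
Let $g$ and $Q$ be any multiaffine polynomials with $Z>0$, and let $x$ be the vector of marginals of $\nu$. Then $\Capa_x(Q)>0$ and
$$\E_\nu\log g(\one_A)\geq\log Z-\log\Capa_x(Q).$$
\end{lemma}
\begin{proof}
On the support of $\nu$ we have $Q_A/\nu(A)=Z/g(\one_A)$. For any $y>0$, Jensen's inequality gives
$$\log Q(y)\geq\log\E_\nu\frac{Q_Ay^A}{\nu(A)}\geq\E_\nu\log\frac{Zy^A}{g(\one_A)}=\log Z+\log y^x-\E_\nu\log g(\one_A).$$
Subtract $\log y^x$ and take the infimum over $y$.
\end{proof}

In this lemma $x$ must be the vector of marginals of the \emph{tilted} distribution. That is why the algorithm fits its fields after tilting.

Define $Q^+(z)=Q(\one+z)$. Its coefficients are $Q^+_S=\sum_{A\supseteq S}Q_A$, and so
\begin{equation}\label{eq:Z}
Z=\sum_AQ_A\sum_{S\subseteq A}g_S=\sum_Sg_SQ^+_S .
\end{equation}

\begin{lemma}\label{lem:shift}
For any multiaffine $Q$ and any $0\leq\alpha\leq x\leq1$,
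$$\Capa_\alpha(Q^+)\ \geq\ \Capa_x(Q)\,\frac{x^\alpha}{\alpha^\alpha}\,\exp\Big(\sum_j\big(\alpha_j-\alpha_j^2/x_j\big)\Big).$$
\end{lemma}
\begin{proof}
By the definition of capacity, $Q^+(z)\geq\Capa_x(Q)\prod_j(1+z_j)^{x_j}$. Coordinates with $x_j=0$ contribute a factor $1$ to both sides. For the others put $\beta=\alpha_j/x_j\in[0,1]$. The weighted AM-GM inequality and $1-\beta\leq e^{-\beta}$ give
$$1+z_j\ \geq\ \frac{z_j^\beta}{\beta^\beta(1-\beta)^{1-\beta}}\ \geq\ \frac{z_j^\beta}{\beta^\beta}\,e^{\beta(1-\beta)} .$$
Raise this to the power $x_j$, multiply over $j$, and divide by $z^\alpha$.
\end{proof}

\begin{proposition}\label{prop:Z}
If $g$ and $Q$ are multiaffine and stable, and $0\leq\alpha\leq x\leq1$, then
$$Z\ \geq\ \Capa_x(Q)\,\Capa_\alpha(g)\,x^\alpha\exp\Big(-\sum_j\alpha_j^2/x_j\Big).$$
\end{proposition}
\begin{proof}
By Fact~\ref{fact:stable}, $g(y)\cdot(Q^+)^*(z)$ is stable. Theorem~\ref{thm:known}(a) and \eqref{eq:Z} give
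$$Z\geq(\alpha/e)^\alpha\Capa_\alpha(g)\Capa_\alpha(Q^+).$$
Now apply Lemma~\ref{lem:shift}.
\end{proof}

For $Q=\prod_j\sum_ix_{ij}z_{ij}$ and $g=\prod_i\sum_jv_{ij}y_{ij}$, where $x$ is a fractional allocation of items, $Z$ is the sum of square-free coefficients studied in \cite{AOSS17}.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Apply Proposition~\ref{prop:Z} with $x$ the vector of marginals of $\nu$, and substitute into Lemma~\ref{lem:entropy}. The term $\log\Capa_x(Q)$ cancels.
\end{proof}

In the Lorentzian setting duality is no longer available as a closure property. We therefore construct the dual of $Q^+$ directly.

\begin{proposition}\label{prop:lor}
In the Lorentzian setting, let $x=x(\theta)$. For every agent $i$ and every $\alpha\in\R^{E_i}$ with $0\leq\alpha_j\leq x_j$,
$$\E_{\nu_\theta}\log g_i(\one_B)\ \geq\ \log\Capa_\alpha(g_i)+\sum_{j\in E_i}\alpha_j\log x_j-\sum_{j\in E_i}\Big(\alpha_j+\frac{\alpha_j^2}{x_j}\Big).$$
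\end{proposition}
\begin{proof}
Let $R(z,t)$ be the multiaffine part of
$$\Big(\sum_Be^{\theta(B)}z^{E\setminus B}\Big)\prod_{j\in E}(t_j+z_j),$$
where $B$ runs over the bases of $M$. By Fact~\ref{fact:lor} applied to the dual matroid, $R$ is Lorentzian. Moreover
$$R(z,\one)=\sum_Be^{\theta(B)}\sum_{S\subseteq B}z^{E\setminus S}.$$
In the Lorentzian polynomial $G(y)R(z,t)$, contract $(y_j,z_j)$ for every $j\notin E_i$, and then set $t=\one$. The result is multiaffine and completely log-concave. It equals
$$g_i(y)\sum_Be^{\theta(B)}\Big(\prod_{k\neq i}g_k(\one_B)\Big)\sum_{S\subseteq B\cap E_i}z^{E_i\setminus S}\ =\ g_i(y)\cdot(Q^+)^*(z),$$
with $Q$ as in \eqref{eq:Q}. For $Z=\sum_AQ_A\,g_i(\one_A)$, Theorem~\ref{thm:known}(b) and \eqref{eq:Z} give $Z\geq(\alpha/e^2)^\alpha\Capa_\alpha(g_i)\Capa_\alpha(Q^+)$. Lemmas~\ref{lem:entropy} and~\ref{lem:shift} did not use stability, and they complete the proof.
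\end{proof}

\appendix
\section{Miscellaneous Lemmas}
\begin{lemma}\label{lem:gap}
In the stable setting, the supremum of $\exp(\max_PV)/\OPT$ over all instances with $\OPT>0$ equals $e$.
\end{lemma}
\begin{proof}
The proof of Theorem~\ref{thm:main} gives $\theta$ with $V(x(\theta))$ arbitrarily close to $\max_PV$. By Corollary~\ref{cor:agent}, the ratio is therefore at most $e$.

For the lower bound, take one agent, and let both $g_1$ and $q$ be the elementary symmetric polynomial of degree $d$ in $m$ variables. Every base has value $1$. Let $x=\alpha=(d/m)\one$. The AM-GM inequality gives $\Capa_\alpha(g_1)=\binom md$. Hence $e^{dV(x)}\geq\binom md(d/m)^d$, which tends to $d^d/d!$ as $m\to\infty$. Finally, $(d^d/d!)^{1/d}\to e$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}(a)]
First let $h=a+by+cz+dyz$ have a single pair of variables. Then $ad\leq bc$, since otherwise the root $y=-(a+cz)/(b+dz)$ would lie in the upper half-plane whenever $z$ does. For $0<\alpha<1$, put $\tau=\alpha/(1-\alpha)$ and $y=\tau z$. Taking the infimum over $z$ and then using the Cauchy--Schwarz inequality,
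$$C\leq\frac{b\tau+c+2\sqrt{ad\tau}}{\tau^\alpha}\leq\frac{(\sqrt{b\tau}+\sqrt c)^2}{\tau^\alpha}\leq\frac{(1+\tau)(b+c)}{\tau^\alpha}=\frac{b+c}{\alpha^\alpha(1-\alpha)^{1-\alpha}}.$$
For $\alpha=0$ we have $C=c$, and for $\alpha=1$ we have $C=b$. As $Z=b+c$, the claim holds for one pair.

In general, fix positive values for all variables other than $y_j$ and $z_j$, and apply the case just proved. It follows that contracting $(y_j,z_j)$ gives a polynomial whose infimum is at least $\alpha_j^{\alpha_j}(1-\alpha_j)^{1-\alpha_j}C$. That polynomial is stable, so induction proves the first inequality. The second follows from $(1-t)^{1-t}\geq e^{-t}$ for $t\in[0,1]$.
\end{proof}

\end{document}
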